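\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\DD{{\mathbb D}}
\def\An{{\mathbb A}}
\def\K{{\mathcal K}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Invariant subspaces for multiply connected domains]
{The invariant subspaces of the shift on the boundary of a multiply connected domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, in terms of a pair of Schur functions, all the subspaces of the scalar or vector-valued $L^2$ space on the boundary of an annulus that are invariant under multiplication by $z$. This completes the classification begun by Sarason and Hitt. The description is then extended to every finitely connected domain with analytic boundary.
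\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded plane domain whose boundary consists of finitely many disjoint analytic Jordan curves, and let $L^2(\partial\Omega;\CC^m)$ be taken with respect to arc length. All subspaces in this paper are closed. A subspace $M$ of $L^2(\partial\Omega;\CC^m)$ is \emph{invariant} if
\[
zM\subset M,
\]
and \emph{fully invariant} if $qM\subset M$ for every rational function $q$ with poles off $\overline\Omega$.

For the disc the two notions agree, and the theorems of Wiener, Beurling, Lax, Halmos and Helson--Lowdenslager list all such subspaces (see \cite{Hel}). In 1965 Sarason \cite{Sa65} took up the same problem for the annulus $\An=\{r<|z|<1\}$ and determined the fully invariant subspaces of $L^2(\partial\An)$. Voichick \cite{Voi} and Hasumi \cite{Has} treated full invariance on finite Riemann surfaces, and the vector-valued theory is that of the bundle shifts of Abrahamse and Douglas \cite{AD}.

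The remaining invariant subspaces have been classified only when they lie in the scalar Hardy space. In 1988 Royden \cite{Roy} connected them with pseudocontinuation into the holes, and Hitt \cite{Hitt} described those contained in $H^2(\An)$. Sarason \cite{Sa88} then parametrized the multipliers that occur in Hitt's theorem. Yakubovich \cite{Yak} and Aleman and Richter \cite{AR} dealt with scalar Hardy spaces of domains with several holes, and Aleman, Feldman and Ross \cite{AFR} with slit domains.

Beyond the scalar Hardy space, the closest work is that of Chalendar, Chevrot and Partington. In \cite{CCP09} they described the reducing and the singly generated invariant subspaces of $L^2(\partial\An;\CC^m)$. In \cite{CCP10} they obtained structural information, including a bound for the index, on the invariant subspaces of $H^2(\An;\CC^m)$. As far as we know, the whole lattice has not been described even for the scalar space $L^2(\partial\An)$.

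Our purpose is to describe it for every $\Omega$ and every finite $m$. For the annulus, the invariant subspaces turn out to be precisely the sets of functions
\[
f=\rho+\Psi F\quad\text{on }|z|=1,\qquad f=\Phi F+v\quad\text{on }|z|=r,
\]
where $\rho$ and $v$ run through reducing subspaces, $F\in H^2(\An;\CC^n)$, and $aF+\Gamma^*v$ is required to extend to an $H^2$ function in the hole. Here $\Psi$ is any bounded matrix function that is bounded below and pointwise orthogonal to the functions $\rho$, while $a$, $\Gamma$ and $\Phi$ come from a pair of Schur functions by explicit formulas. No closure has to be taken.

The proof passes through almost-invariant subspaces. Following \cite{APTT}, a subspace $Y$ is \emph{almost-invariant} for an operator $A$ if $P_{Y^\perp}A|_Y$ has finite rank, and this rank is its \emph{defect}.

In Section \ref{sec2} we express the invariant subspaces of $U\oplus A$, for any unitary $U$ and any strict contraction $A$, through subspaces of the space on which $A$ acts. These are almost-invariant when $U$ has finite multiplicity. In Section \ref{sec3} we determine the almost-invariant subspaces of a bilateral shift and deduce the classification for the annulus (Theorem \ref{thm:annulus}). Section \ref{sec4} contains the result for a general $\Omega$ (Theorem \ref{thm:general}).

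\section{A first reduction: a unitary operator plus a strict contraction}\label{sec2}

Write $\DD$ for the unit disc and $\TT$ for the unit circle. Circles carry normalized Lebesgue measure, and Hilbert spaces are separable. For a Hilbert space $E$ we have $L^2(\TT;E)=H^2(E)\oplus H^2_-(E)$, with corresponding projections $P_+$ and $P_-$, and we identify $E$ with the constant functions. The spectral radius of $X$ is $\spr X$, and $\dotplus$ denotes a topological direct sum.

Throughout this section $U$ is a unitary operator on $H_1$, $A$ is an operator on $H_2$ with $\|A\|<1$, and $N=U\oplus A$. The coordinates of $f\in H_1\oplus H_2$ are $f_1$ and $f_2$.

\begin{definition}
A \emph{system} $\Sigma$ consists of a subspace $Y\subset H_2$, a Hilbert space $E$ and bounded operators
\[
X:Y\to Y,\quad C:Y\to E,\quad \Phi:E\to H_2,\quad \Psi:L^2(\TT;E)\to H_1
\]
such that $A|_Y=X+\Phi C$, $\spr X<1$, $\Psi z=U\Psi$, and $\Psi$ is bounded below. It is \emph{orthogonal} if $\Phi E\perp Y$. For $y\in Y$ and $h=\sum h_nz^n\in H^2(E)$ put
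\[
k_y(z)=C(z-X)^{-1}y\in H^2_-(E),\qquad h(A)\Phi=\sum_{n\ge0}A^n\Phi h_n,
\]
and define
\[
M_\Sigma=\bigl\{\bigl(\Psi(h+k_y),\;y+h(A)\Phi\bigr): h\in H^2(E),\ y\in Y\bigr\}.
\]
\end{definition}

In an orthogonal system $X=P_YA|_Y$, so the condition on $\spr X$ is automatic. Such a system therefore amounts to a subspace $Y$, a factorization $P_{Y^\perp}A|_Y=\Phi C$, and an independent choice of $\Psi$.

Set $\ell y=(\Psi k_y,y)$ and $je=(\Psi e,\Phi e)$. Since $zk_y=Cy+k_{Xy}$, we have
\begin{equation}\label{eq:system}
N\ell=\ell X+jC.
\end{equation}
Conversely, if a bounded map $\ell$ with $(\ell y)_2=y$ satisfies \eqref{eq:system}, then iteration gives $(\ell y)_1=\sum_{n\ge0} U^{-n-1}\Psi CX^ny=\Psi k_y$. We may thus specify a system by giving $\ell$, $j$, $X$ and $C$.

The first coordinate of an element of $M_\Sigma$ controls $\|h\|$, and the second then controls $\|y\|$. Hence $M_\Sigma$ is closed. By \eqref{eq:system} it is the smallest $N$-invariant subspace containing $\ell Y$ and $jE$.

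\begin{lemma}\label{lem:normal}
Every $M_\Sigma$ is given by an orthogonal system. If $\dim E<\infty$, this system can be chosen so that $E=E_0\oplus E_1$, where $\Phi$ vanishes on $E_0$, $\Phi$ is isometric on $E_1$, and $CY\subset E_1$.
\end{lemma}

\begin{proof}
Put $L=P_Y\Phi$, $X'=X+LC=P_YA|_Y$ and $j'=j-\ell L$. Then $N\ell=\ell X'+j'C$ and
\[
j'e=(\Psi Ge,\;P_{Y^\perp}\Phi e),\qquad G(z)=I-C(z-X)^{-1}L .
\]
On $\TT$ the function $G$ has the bounded inverse $I+C(z-X')^{-1}L$. We obtain an orthogonal system, and it gives the same subspace because $\ell Y+j'E=\ell Y+jE$.

Now let $\dim E<\infty$. Among the orthogonal systems with the same $M_\Sigma$ and the same $\dim E$, take one for which $\rank\Phi$ is largest. We claim that $\Phi$ is injective or $C=0$.

Otherwise there is a functional $\varphi$ on $E$ which is not identically zero on $\ker\Phi$ and satisfies $\varphi C\ne0$. Scale it so that $\varphi(Cy)=\langle y,y_1\rangle$ for a unit vector $y_1\in Y$. Define $Y'=Y\ominus\CC y_1$, $E'=\ker\varphi\oplus\CC$, $\ell'=\ell|_{Y'}$, and
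\[
j'(e,t)=je+t\ell y_1,\qquad X'=P_{Y'}X|_{Y'},\qquad C'y=(Cy,\langle Xy,y_1\rangle).
\]
These satisfy \eqref{eq:system}. The operator $\Phi'(e,t)=\Phi e+ty_1$ has range orthogonal to $Y'$ and rank $\rank\Phi+1$. Also $\Psi'=\Psi G$, where now $G(z)(e,t)=e+tk_{y_1}(z)$. This $G$ is invertible on $\TT$, since
\[
z\varphi(k_{y_1}(z))=\langle(I-\bar zX)^{-1}y_1,y_1\rangle
\]
has positive real part. So we have an orthogonal system $\Sigma'$ with $M_{\Sigma'}\subset M_\Sigma$. The space $M_{\Sigma'}$ contains $\ell Y$, $j(\ker\varphi)$ and $jCy_1=N\ell y_1-\ell Xy_1$. As $\varphi(Cy_1)=1$, it equals $M_\Sigma$, contrary to maximality.

This proves the claim. In either case take $E_0=\ker\Phi$, let $E_1$ be a complement, and change the inner product of $E$ accordingly.
\end{proof}

To find a system inside a given invariant subspace we shall use the indefinite form $\|f_1\|^2-\|f_2\|^2$. The proof of the next lemma rests on the Potapov--Ginzburg transform (see \cite{AI}). For a related use of invariant maximal semidefinite subspaces, see Treil and Volberg \cite{TV}.

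\begin{lemma}\label{lem:split}
Let $T$ and $Q$ be bounded operators on a Hilbert space $M$, with $Q$ self-adjoint and invertible and $T^*QT-Q\ge\delta I$ for some $\delta>0$. Write $Q(f)=\langle Qf,f\rangle$. Then $M=M_+\dotplus M_-$, where $Q\ge0$ on $M_+$ and $Q\le0$ on $M_-$, and there is a subspace $E\subset M_+$ such that:
\begin{itemize}
\item[(a)] $TM_+\subset M_+$, and $(f,e)\mapsto(T-\mu)f+e$ is an isomorphism of $M_+\times E$ onto $M_+$ whenever $|\mu|\le1$;
\item[(b)] $T|_{M_-}=X+C$, where $X:M_-\to M_-$, $\spr X<1$ and $C:M_-\to E$.
\end{itemize}
\end{lemma}

\begin{proof}
Renorm $M$ by means of $|Q|$. Then $M=L^+\oplus L^-$ with $Q(f)=\|f^+\|^2-\|f^-\|^2$, and
\[
Q(g)-Q(f)=\|(g^+,f^-)\|^2-\|(f^+,g^-)\|^2 .
\]
By hypothesis there is $c<1$ such that $\|(f^+,g^-)\|\le c\|(g^+,f^-)\|$ whenever $g=Tf$. Hence there is an operator $\Theta$ on $L^+\oplus L^-$, of norm at most $c$, for which
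\[
\mathcal G=\{(f,g):(f^+,g^-)=\Theta(g^+,f^-)\}
\]
contains the graph of $T$. Put $E=\{e:(0,e)\in\mathcal G\}$, so that $(f,g)\in\mathcal G$ exactly when $g-Tf\in E$. With $\eta=(1-c^2)/(1+c^2)$,
\begin{equation}\label{eq:gain}
Q(g)-Q(f)\ge\eta(\|f\|^2+\|g\|^2),\qquad (f,g)\in\mathcal G.
\end{equation}

Call a square-summable sequence with $(f_n,f_{n+1})\in\mathcal G$ a \emph{forward orbit} if it is indexed by $n\ge0$, and a \emph{backward orbit} if it is indexed by $n\le0$. For prescribed $f_0^-$, the equations
\[
(f_n^+,f_{n+1}^-)=\Theta(f_{n+1}^+,f_n^-),\qquad n\ge0,
\]
form a fixed point problem in $\ell^2$ for an affine map with Lipschitz constant at most $c$. So there is exactly one forward orbit with given $f_0^-$. In the same way there is exactly one backward orbit with given $f_0^+$.

Let $M_-$ and $M_+$ be the sets of terms $f_0$ of forward and of backward orbits, respectively. Summing \eqref{eq:gain} gives $\pm Q(f)\ge\eta\|f\|^2$ on $M_\pm$. Thus $M_\pm$ is the graph of a strict contraction defined on all of $L^\pm$, and therefore $M=M_+\dotplus M_-$.

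Define $Xf_0=f_1$ on $M_-$ and $Bf_0=f_{-1}$ on $M_+$. By \eqref{eq:gain} these are strict contractions for the equivalent norms $|Q(\cdot)|^{1/2}$. Since $Tf-Xf\in E$, we have (b).

If $f\in M_+$ and $e\in E$, then $Tf+e$ prolongs the backward orbit of $f$. So $Tf+e\in M_+$ and $B(Tf+e)=f$. It follows that $(f,e)\mapsto Tf+e$ has the inverse $g\mapsto(Bg,g-TBg)$. Composing this inverse with the map in (a) gives
\[
(f,e)\mapsto\bigl((I-\mu B)f,\;e-\mu(f-TBf)\bigr),
\]
which is invertible for $|\mu|\le1$.
\end{proof}

We can now prove the reduction. It needs no assumption on multiplicities.

\begin{theorem}\label{thm:reduction}
A subspace $M\subset H_1\oplus H_2$ is invariant for $U\oplus A$ if and only if $M=(R\oplus0)\oplus M_\Sigma$, where $\Sigma$ is an orthogonal system and $R$ is a reducing subspace for $U$ orthogonal to $\ran\Psi$.
\end{theorem}

\begin{proof}
Sufficiency has been seen already. Let $M$ be invariant, and put
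\[
R=\{x:(U^nx,0)\in M\text{ for all }n\in\mathbb Z\}.
\]
Then $R\oplus0$ reduces $N$. Splitting it off, we may assume $R=\{0\}$. By Lemma \ref{lem:normal} it is enough to show that $M=M_\Sigma$ for some system $\Sigma$.

\smallskip
\emph{Step 1: splitting $M$.} Let $T=N|_M$ and fix $s$ with $\|A\|<s<1$. The form $q(f)=\|f_1\|^2-\|f_2\|^2$ satisfies
\[
q(Tf/s)-q(f)\ge(s^{-2}-1)\|f_1\|^2+(1-s^{-2}\|A\|^2)\|f_2\|^2 .
\]
By the spectral theorem there is an invertible self-adjoint $Q$ on $M$ with $|Q(f)-q(f)|\le\varepsilon\|f\|^2$. For small $\varepsilon\le1/2$, Lemma \ref{lem:split} applies to $T/s$ and $Q$. We obtain $M=M_+\dotplus M_-$ and $E\subset M_+$, with
\begin{equation}\label{eq:cones}
\|f\|\le2\|f_1\|\ \text{ on }M_+,\qquad \|f\|\le2\|f_2\|\ \text{ on }M_- .
\end{equation}
Moreover $M_+=(T-\lambda)M_+\dotplus E$ for $|\lambda|\le s$, and $T|_{M_-}=X_0+C_0$ with $\spr X_0<s$ and $C_0M_-\subset E$.

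By \eqref{eq:cones}, $M_+$ is the graph of a bounded operator $K$ on a $U$-invariant subspace $Z\subset H_1$, and $KU=AK$ on $Z$. If $x\in\bigcap_n U^nZ$, then $Kx=A^nKU^{-n}x\to0$, so $\bigcap_n U^nZ\subset R=\{0\}$. The Wold decomposition gives $Z=uH^2(W)$, where $W=Z\ominus UZ$ and $u:L^2(\TT;W)\to H_1$ is an isometry with $uz=Uu$.

Thus $\iota h=(uh,Kuh)$ is an isomorphism of $H^2(W)$ onto $M_+$ with $\iota z=T\iota$. Since $Kuh=\sum A^nKuh_n$ and $\|A\|<s$, there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:small}
\|(\iota h)_2\|\le\kappa\|h\|_{L^2(s\TT)} .
\end{equation}

\smallskip
\emph{Step 2: analytic continuation of the first coordinate.} Define $\theta(\lambda):E\to W$ by $\theta(\lambda)e=(\iota^{-1}e)(\lambda)$. This function is holomorphic in $\DD$. It is invertible for $|\lambda|\le s$, because $E$ is a complement of $(T-\lambda)M_+=\iota\{h:h(\lambda)=0\}$.

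For $f\in M_-$, iterating $Uf_1=(X_0f)_1+u(\theta C_0f)$ gives $f_1=uF_f$, where
\[
F_f=\sum_{n\ge0}z^{-n-1}\theta C_0X_0^nf=\theta(z)C_0(z-X_0)^{-1}f .
\]
The series converges in the $W$-valued space $H^2$ of the annulus $s<|z|<1$. Putting $F_{\iota h}=h$, we get a bounded map $f\mapsto F_f$ from all of $M$ into that space, with $f_1=uF_f$. On $s\TT$ we have $P_+(\theta^{-1}F_f)=0$ for $f\in M_-$.

\smallskip
\emph{Step 3: correcting the complement.} The function $\theta$ need not be invertible up to $\TT$. However, it is a uniform limit on $s\overline\DD$ of entire functions $\vartheta$ with invertible values. This is a standard form of Runge's theorem (cf.\ \cite{GL}). Indeed,
\[
\theta(z)=\theta(0)\prod_{i=1}^{\nu}\theta\bigl(\tfrac{i-1}{\nu}z\bigr)^{-1}\theta\bigl(\tfrac i\nu z\bigr).
\]
For large $\nu$ each factor is close to $I$ near $s\overline\DD$, so it has a holomorphic logarithm, and the logarithms can be replaced by Taylor polynomials.

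For such a $\vartheta$ define $\pi:M\to H^2(W)$ by $\pi f=\vartheta P_+(\vartheta^{-1}F_f)$. Then $\pi\iota=I$, so $M'=\ker\pi$ is a complement of $M_+$, and $f\mapsto f'=f-\iota\pi f$ is an isomorphism of $M_-$ onto $M'$. For $f\in M_-$,
\[
\pi f=\vartheta P_+\bigl((\vartheta^{-1}-\theta^{-1})F_f\bigr)\quad\text{on }s\TT .
\]
We may therefore fix $\vartheta$ so that $\|\pi f\|_{L^2(s\TT)}\le\|f\|/(4\kappa)$ on $M_-$. Then \eqref{eq:cones} and \eqref{eq:small} give $\|f'_2\|\ge\|f\|/4$. Consequently the second coordinate maps $M'$ isomorphically onto a subspace $Y\subset H_2$. Let $\ell:Y\to M'$ be the inverse map.

\smallskip
\emph{Step 4: the system.} Put $\Psi=u\vartheta$, which is bounded below on $L^2(\TT;E)$, and $je=\iota(\vartheta e)$. For $y\in Y$ the function $\vartheta^{-1}F_{\ell y}$ lies in $H^2_-(E)$. Let $Cy$ be its coefficient of $z^{-1}$. Then $T\ell y-jCy\in\ker\pi$, so this vector equals $\ell Xy$ for a bounded operator $X$ on $Y$, and \eqref{eq:system} holds.

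Both $X$ and $X_0$ are similar to the operator induced by $T$ on $M/M_+$, whence $\spr X<1$. Finally, $jE$ generates the invariant subspace $\iota(\vartheta H^2(E))=M_+$, and $\ell Y=M'$. Therefore $M=M_\Sigma$.
\end{proof}

\section{Classification of the invariant subspaces for the annulus}\label{sec3}

A \emph{range function} $J$ is a measurable family of subspaces of $\CC^m$, and $L^2(J)$ is the space of $L^2$ functions with values in $J$ almost everywhere. We use the following classical facts \cite{Hel}. The reducing subspaces of $L^2(\TT;\CC^m)$ are the spaces $L^2(J)$. The invariant ones are the spaces $L^2(J)\oplus WH^2(\CC^n)$, where the matrix function $W$ is isometric almost everywhere. Operators that intertwine bilateral shifts are multiplication operators.

Let $V$ be multiplication by $z$ on $L^2(\TT;\CC^m)$. In view of Theorem \ref{thm:reduction}, we need its almost-invariant subspaces. We shall use Hitt's iteration \cite{Hitt}, in the form with a defect due to Chalendar, Gallardo-Guti\'errez and Partington \cite{CGP}. For the bilateral shift they treated the case $m=1$, with defect one and a bounded defect vector.

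Our defect vectors are only in $L^2$, and the norm convergence of the remainders then needs proof. We use the unitary form of Pearson's theorem (\cite{Pea}, \cite[Chapter 6]{Yaf}): \emph{if $U_1$ and $U_2$ are unitary, $U_1$ is absolutely continuous, and $P$ is a bounded operator with $U_2P-PU_1$ of trace class, then $U_2^{-\nu}PU_1^{\nu}$ converges strongly as $\nu\to\infty$.}

\begin{lemma}\label{lem:wave}
Let $X$ be a contraction on a subspace $Z\subset L^2(\TT;\CC^m)$. Suppose that $D=V|_Z-X$ has finite rank, and that $Xf=Vf$ whenever $\|Xf\|=\|f\|$. Then $z^{-\nu}X^\nu f$ converges in norm for every $f\in Z$.
\end{lemma}

\begin{proof}
We first bound an index, in the spirit of \cite{AR,CCP10}. For $|\lambda|\ne1$ consider the form $\langle(V-\lambda)^{-1}f,g\rangle$ on $Z\times Z^\perp$. For $|\lambda|>1$ its rank is at most $d=\rank D$, because
\[
(V-\lambda)^{-1}f=(X-\lambda)^{-1}f-(V-\lambda)^{-1}D(X-\lambda)^{-1}f .
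\]
The values of the form are Cauchy integrals, whose inner and outer boundary values differ by $\bar z\langle f(z),g(z)\rangle$ almost everywhere. This jump is a form of rank at most $m$. Hence every minor of order $d+m+1$ is a function of bounded type in $\DD$ with zero boundary values, and so vanishes identically.

Taking $\lambda=0$, we find that $P_{Z^\perp}V^*|_Z$ has finite rank. So does $P_{Z^\perp}V|_Z$. Since $X$ differs from $P_ZV|_Z$ by an operator of finite rank, both $I-X^*X$ and $I-XX^*$ have finite rank.

Let $U_1$ be the minimal unitary dilation of $X$, and $P$ the projection of the dilation space onto $Z$. The operator $PU_1-XP$ vanishes on the orthogonal complement of the finite-dimensional space $(U_1^*-X^*)Z$ (see \cite[Section II.1]{SNF}). Hence $VP-PU_1$ has finite rank. The unitary part of $X$ is a restriction of $V$, and the completely non-unitary part has an absolutely continuous minimal unitary dilation \cite[Theorem II.6.4]{SNF}. Thus $U_1$ is absolutely continuous, and Pearson's theorem applies to $V^{-\nu}PU_1^\nu f=z^{-\nu}X^\nu f$.
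\end{proof}

The parameters of our description are as follows. Matrices with no rows or no columns are allowed.

\begin{definition}\label{def:datum}
A \emph{Schur datum} of size $(n,n')$ on $\TT$ consists of $H^\infty$ matrix functions $a$ and $b$ of sizes $n'\times n$ and $n\times n'$ with $b(0)=0$, measurable matrix functions $\Gamma$ and $\Lambda$ of sizes $m\times n'$ and $m\times n$, and a range function $J$. We require that almost everywhere
\begin{equation}\label{eq:datum}
aa^*+\Gamma^*\Gamma=I,\qquad bb^*+\Lambda^*\Lambda=I,\qquad \ran\Gamma\subset J,\qquad\ran\Lambda\perp J,
\end{equation}
and that the function
\begin{equation}\label{eq:Phi}
\Phi=(\Gamma b^*+\Lambda)(I-a^*b^*)^{-1}
\end{equation}
satisfies $\int_\TT\Phi^*\Phi=I$.
\end{definition}

The inverse in \eqref{eq:Phi} exists almost everywhere, since $\det(I-ba)$ equals $1$ at the origin. By \eqref{eq:datum}, $\Phi^*\Phi$ is the real part of $(I+ba)(I-ba)^{-1}$. The last requirement thus says that the Herglotz measure of this function has no singular part. It holds automatically when $\|ba\|_\infty<1$.

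With $a$, $\Gamma$ and $J$ we associate a model space of Sz.-Nagy--Foias type,
\begin{equation}\label{eq:K}
\K=\{(k,v)\in H^2_-(\CC^n)\oplus L^2(J): ak+\Gamma^*v\in H^2(\CC^{n'})\}.
\end{equation}

\begin{proposition}\label{prop:almost}
Let $Y\subset L^2(\TT;\CC^m)$ be a subspace and $\Phi:\CC^n\to Y^\perp$ an isometry such that $zY\subset Y\oplus\Phi\CC^n$. Then $\Phi$, regarded as a matrix function, is given by \eqref{eq:Phi} for a Schur datum such that
\[
Y=\{\Phi k+v:(k,v)\in\K\}.
\]
Conversely, every Schur datum gives such a pair $(Y,\Phi)$. If $V|_Y=X+\Phi C$ with $XY\subset Y$, and $y=\Phi k+v$ with $(k,v)\in\K$, then $\|y\|^2=\|k\|^2+\|v\|^2$ and $k(z)=C(z-X)^{-1}y$ for $|z|>1$.
\end{proposition}

\begin{proof}
Write $\Pi(k,v)=\Phi k+v$. This map takes pairs of $L^2$ functions into $L^1$ and commutes with multiplication by $z$ and by $\bar z$.

\smallskip
\emph{Construction of $a$, $\Gamma$ and $J$.} For $y\in Y$ we have $zy=Xy+\Phi Cy$ and $\|y\|^2=\|Xy\|^2+|Cy|^2$. Iterating,
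\[
y=\Phi\sum_{i<\nu}z^{-i-1}CX^iy+z^{-\nu}X^\nu y,\qquad
\|y\|^2=\sum_{i<\nu}|CX^iy|^2+\|X^\nu y\|^2 .
\]
Put $k_y=\sum_{i\ge0} z^{-i-1}CX^iy$ and, using Lemma \ref{lem:wave}, $v_y=\lim z^{-\nu}X^\nu y$. Then
\[
y=\Pi(k_y,v_y),\qquad\|y\|^2=\|k_y\|^2+\|v_y\|^2,\qquad (k_{Xy},v_{Xy})=(P_-zk_y,\,zv_y).
\]

Let $L^2(J)$ be the smallest reducing subspace containing every $v_y$, and let $\K$ be the closed space of pairs $(k_y,v_y)$. The orthogonal complement of $\K$ in $H^2_-(\CC^n)\oplus L^2(J)$ is invariant under $\bar z$. A reducing subspace of this complement would lie in $0\oplus L^2(J)$ and be orthogonal to every $v_y$, so it is zero.

The complement is therefore $WH^2_-(\CC^{n'})$, where $W$ is isometric almost everywhere, with range in $\CC^n\oplus J$. Write $W=\binom{a^*}{\Gamma}$. Since $a^*H^2_-\subset H^2_-$, we have $a\in H^\infty$. This gives \eqref{eq:K}, together with the first and third conditions of \eqref{eq:datum}.

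\smallskip
\emph{Construction of $b$ and $\Lambda$.} The map $\Pi$ is an isometry of $\K^+=\K\oplus(\CC^n\oplus0)$ onto $Y\oplus\Phi\CC^n$. Hence it is also isometric on
\[
\bar z\K^+=\bigl(H^2_-(\CC^n)\oplus L^2(J)\bigr)\ominus\bar zWH^2_-(\CC^{n'})=\K\oplus\bar zW\CC^{n'} .
\]
It follows that $\Phi_*=\bar z(\Phi a^*+\Gamma)$ is an isometry of $\CC^{n'}$ into $Y^\perp$, and that $\bar z(Y\oplus\Phi\CC^n)=Y\oplus\Phi_*\CC^{n'}$. Passing to complements,
\begin{equation}\label{eq:dual}
z(Y^\perp\ominus\Phi_*\CC^{n'})=Y^\perp\ominus\Phi\CC^n .
\end{equation}

We now run the iteration in $Y^\perp$. Let $C':Y^\perp\to\CC^{n'}$ be the adjoint of the isometry $\Phi_*$, and put $X'x=z(x-\Phi_*C'x)$. By \eqref{eq:dual}, $X'$ maps $Y^\perp$ into $Y^\perp\ominus\Phi\CC^n$. Also $\|x\|^2=\|X'x\|^2+|C'x|^2$, so Lemma \ref{lem:wave} applies. With
\[
\beta_x=\sum_{i\ge0}z^{-i-1}C'X'^{\,i}x,\qquad \omega_x=\lim z^{-\nu}X'^{\,\nu}x,
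\]
the map $x\mapsto(\beta_x,\omega_x)$ is isometric, carries $X'$ to $P_-z\oplus z$, and satisfies
\begin{equation}\label{eq:second}
x=z\Phi_*\beta_x+\omega_x=(\Phi a^*+\Gamma)\beta_x+\omega_x .
\end{equation}

Define $b^*e=\beta_{\Phi e}$ and $\Lambda e=\omega_{\Phi e}$ for $e\in\CC^n$. Then $b$ has entries in $H^2$ and $b(0)=0$. For $i\ge0$,
\[
\int_\TT z^i\langle(bb^*+\Lambda^*\Lambda)e,e'\rangle=\langle X'^{\,i}\Phi e,\Phi e'\rangle=\delta_{i0}\langle e,e'\rangle .
\]
As $bb^*+\Lambda^*\Lambda$ is Hermitian, it equals $I$ almost everywhere. Taking $x=\Phi e$ in \eqref{eq:second} gives \eqref{eq:Phi}. Finally, for $y\in Y$, $x\in Y^\perp$ and $i\in\mathbb Z$,
\[
\langle z^iv_y,\omega_x\rangle=\lim_{\nu\to\infty}\langle X^{\nu+i}y,X'^{\,\nu}x\rangle=0 .
\]
Thus $\ran\Lambda\perp J$, and we have a Schur datum.

\smallskip
\emph{The converse.} Take a Schur datum, define $\K$ by \eqref{eq:K}, and put $\K^+=\K\oplus(\CC^n\oplus0)$. For $(k,v)\in\K^+$ and $0<t<1$ let $w_t=(I-ta^*b^*)^{-1}k$. From $aa^*+\Gamma^*\Gamma=I$ we get the pointwise identity
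\[
|t\Gamma b^*w_t+v|^2+|w_t|^2-t^2|b^*w_t|^2=|k|^2+|v|^2+2t\re\langle ak+\Gamma^*v,\,b^*w_t\rangle .
\]
The last term has integral zero, because $ak+\Gamma^*v\in H^2$ and $b^*w_t\in H^2_-$. The left side is nonnegative, and by \eqref{eq:datum} it tends to $|\Phi k+v|^2$ almost everywhere as $t\to1$. By Fatou's lemma, the quadratic form $\Delta(x)=\|x\|^2-\|\Pi x\|^2$ is nonnegative on $\K^+$.

This form vanishes on $\CC^n\oplus0$, since $\int\Phi^*\Phi=I$. By the Cauchy--Schwarz inequality it is unchanged when a vector of $\CC^n\oplus0$ is added to its argument. For $x=(k,v)\in\K$ put $x_\nu=(P_-z^\nu k,\,z^\nu v)\in\K$. Since $zx_\nu-x_{\nu+1}\in\CC^n\oplus0$, we have $\Delta(x)=\Delta(x_\nu)$ for all $\nu$.

Now $\|x_\nu\|\to\|v\|$, while $z^{-\nu}\Pi x_\nu\to v$ in $L^1$, so that $\liminf\|\Pi x_\nu\|\ge\|v\|$. Hence $\Delta(x)=0$, and $\Pi$ is isometric on $\K^+$. Consequently $Y=\Pi\K$ is closed and orthogonal to $\Phi\CC^n$. Moreover $z\Pi x=\Pi x_1+\Phi c$, where $c$ is the coefficient of $z^{-1}$ in $k$. The remaining assertions follow.
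\end{proof}

We are ready to assemble the classification. Schur data are transferred to $r\TT$ by the dilation $z\mapsto z/r$. By a \emph{boundary datum} we mean a Schur datum enlarged by $l\ge0$ trivial coordinates: $a$, $\Gamma$ and $\Phi$ are replaced by $I_l\oplus a$, $(0\;\;\Gamma)$ and $(0\;\;\Phi)$, and both entries of the size increase by $l$. For a boundary datum of size $(n,n')$ on $r\TT$, let
\[
\mathcal H=\{(F,v)\in H^2(\An;\CC^n)\oplus L^2(J): aF+\Gamma^*v\in H^2(r\DD;\CC^{n'})\},
\]
where the condition refers to boundary values on $r\TT$.

Let $U$ and $A$ be multiplication by $z$ on $L^2(\TT;\CC^{m_0})$ and on $L^2(r\TT;\CC^m)$, and let $M$ be invariant for $U\oplus A$. In Theorem \ref{thm:reduction} we then have $R=L^2(J_0)$, and $\Psi$ is multiplication by a function that is bounded and bounded below. In particular $n=\dim E\le m_0$. Choose the system as in Lemma \ref{lem:normal}, and apply Proposition \ref{prop:almost} to $V=A/r$, $Y$ and $\Phi|_{E_1}$. Adding $l=\dim E_0$ trivial coordinates, we obtain a boundary datum. Conversely, by the same proposition every boundary datum, together with any such $\Psi$, gives an orthogonal system.

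In both directions, the elements of $Y$ are the functions $y=\Phi k_y+v$. Here $k_y$ is an $H^2$ function in $|z|>r$ vanishing at infinity, $v\in L^2(J)$, and the only constraint is $ak_y+\Gamma^*v\in H^2(r\DD;\CC^{n'})$. Every $F\in H^2(\An;\CC^n)$ is uniquely the sum of such an exterior function and some $h\in H^2(\CC^n)$. Adding $h$ does not affect the constraint, and $h(A)\Phi=\Phi h$. We have proved our main result.

\begin{theorem}\label{thm:annulus}
The invariant subspaces of $L^2(\TT;\CC^{m_0})\oplus L^2(r\TT;\CC^m)$ are exactly the sets
\[
M=\bigl\{\bigl(\rho+\Psi F|_{\TT},\;\Phi F|_{r\TT}+v\bigr):\rho\in L^2(J_0),\ (F,v)\in\mathcal H\bigr\}.
\]
Here $\Phi$ and $\mathcal H$ come from an arbitrary boundary datum of size $(n,n')$ on $r\TT$, $\Psi$ is a bounded $m_0\times n$ matrix function on $\TT$ with $\Psi^*\Psi\ge\delta I$ for some $\delta>0$, and $J_0$ is a range function on $\TT$ orthogonal to $\ran\Psi$. The parametrization is an isomorphism of $L^2(J_0)\oplus\mathcal H$ onto $M$.
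\end{theorem}

The first identity in \eqref{eq:datum} forces $n'\le n+m$. When $m_0=m=1$, the subspace splits if $n=0$ or $l=1$. Otherwise $n=1$ and $n'$ is $0$, $1$ or $2$. In the last case $\binom{a^*}{\Gamma}$ is unitary, so $J=\CC$ and $\Lambda=0$. This gives the full list in the setting of \cite{Sa65}.

\begin{corollary}\label{cor:scalar}
The invariant subspaces of $L^2(\partial\An)$ are the following. Throughout, $\psi$ is invertible in $L^\infty(\TT)$, $u$ is unimodular on $r\TT$, and $F$ ranges over $H^2(\An)$.
\begin{itemize}
\item[(i)] The sums $M_1\oplus M_2$ of invariant subspaces of $L^2(\TT)$ and $L^2(r\TT)$.
\item[(ii)] The spaces $\{(\psi F,uF)\}$.
\item[(iii)] The spaces $\{(\psi F,\Phi F+v): v\in L^2(S),\ aF+\bar\Gamma v\in H^2(r\DD)\}$. Here $S\subset r\TT$ is measurable, $a,b\in H^\infty(r\DD)$, $b(0)=0$, $|a|^2+|\Gamma|^2=|b|^2+|\Lambda|^2=1$, $\Gamma=0$ off $S$, $\Lambda=0$ on $S$, and
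\[
\Phi=\frac{\Gamma\bar b+\Lambda}{1-\overline{ab}}\quad\text{has norm one in }L^2(r\TT).
\]
\item[(iv)] The spaces
\[
\{(\psi F,\Phi F+v): v\in L^2(r\TT),\ \ a_1F+\overline{ua_2}\,v,\ a_2F-\overline{ua_1}\,v\in H^2(r\DD)\}.
\]
Here $a_i,b_i\in H^\infty(r\DD)$, $b_i(0)=0$, $|a_1|^2+|a_2|^2=|b_1|^2+|b_2|^2=1$ on $r\TT$, and
\[
\Phi=u\,\frac{a_2\bar b_1-a_1\bar b_2}{1-\overline{a_1b_1}-\overline{a_2b_2}}\quad\text{has norm one in }L^2(r\TT).
\]
\end{itemize}
\end{corollary}

If $S=\emptyset$ in (iii), then $a$ is inner and the constraint is a pseudocontinuation condition, as in \cite{Hitt,Roy}. In that case $|\Phi|^2=(1-|b|^2)/|1-ab|^2$, which is Sarason's formula from \cite{Sa88}.

\begin{remark}
The parameters in Theorem \ref{thm:annulus} are not unique, but the size is determined by $M$:
\[
\dim M/(z-\lambda)M=
\begin{cases}n,& r<|\lambda|<1,\\ n',&|\lambda|<r.\end{cases}
\]
Indeed, $(z-\lambda)M$ is the kernel of evaluation at $\lambda$ of $F$ in the first case, and of $aF+\Gamma^*v$ in the second. The pairs $(e,0)$ and $(a^*e,\Gamma e)$ in $\mathcal H$ show that these evaluations are onto. In particular, the fully invariant subspaces are those with $n'=0$.
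\end{remark}

\section{Invariant subspaces for finitely connected domains}\label{sec4}

Let $\gamma_0$ be the outer boundary curve of $\Omega$, and let $O_1,\dots,O_p$ be the holes, with boundaries $\gamma_1,\dots,\gamma_p$. A boundary datum on $\gamma_j$ means one transferred from a circle by a Riemann map of $O_j$.

These Riemann maps continue conformally across the curves. So for $r<1$ close to $1$ there are domains $D_j\supset\overline{O_j}$, with disjoint closures lying inside $\gamma_0$, such that the rescaled maps send $D_j$ onto $\DD$ and $O_j$ onto $r\DD$, and are conformal near $\overline{D_j}$. By Runge's theorem these maps and their inverses are uniform limits of polynomials, and hence they preserve invariant subspaces. Theorem \ref{thm:annulus} therefore applies to $L^2(\partial D_j;\CC^n)\oplus L^2(\gamma_j;\CC^m)$.

\begin{theorem}\label{thm:general}
The invariant subspaces of $L^2(\partial\Omega;\CC^m)$ are exactly the sets obtained as follows. Choose $n\le m$, and choose $\Psi$ and $J_0$ on $\gamma_0$ as in Theorem \ref{thm:annulus}. For $1\le j\le p$ choose a boundary datum of size $(n,n_j)$ on $\gamma_j$, and an invertible $n\times n$ matrix function $G_j$ holomorphic near $\overline{O_j}$. Then $M$ consists of the functions
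\[
f=\rho+\Psi F\ \text{ on }\gamma_0,\qquad f=\Phi_jG_jF+v_j\ \text{ on }\gamma_j\quad(1\le j\le p),
\]
where $\rho\in L^2(J_0)$, $F\in H^2(\Omega;\CC^n)$, $v_j\in L^2(J_j)$, and
\[
a_jG_jF+\Gamma_j^*v_j\in H^2(O_j;\CC^{n_j})\qquad(1\le j\le p).
\]
\end{theorem}

\begin{proof}
Such a set is invariant, and we check that it is closed. Take $r$ so close to $1$ that each $G_j$ is holomorphic and invertible near $\overline{D_j}$. Theorem \ref{thm:annulus}, with $\Psi=I$, gives
\[
\|F\|_{H^2(D_j\setminus\overline{O_j})}+\|v_j\|\asymp\|F\|_{L^2(\partial D_j)}+\|f\|_{L^2(\gamma_j)} .
\]
So the map $(\rho,F,v_1,\dots,v_p)\mapsto f$ is bounded, and the norm of its argument is dominated by $\|f\|+\sum_j\|F\|_{L^2(\partial D_j)}$. The map is injective, and restriction from $H^2(\Omega;\CC^n)$ to $\partial D_j$ is compact. Hence the map is bounded below.

Conversely, let $M$ be invariant. Using a Riemann map of the interior of $\gamma_0$, we may assume that $\gamma_0=\TT$. Apply Theorem \ref{thm:reduction}, with $A$ acting on the inner curves, and split off the summand $L^2(J_0)$. What remains is $M=M_\Sigma$, with $E=\CC^n$ and $n\le m$. Write $P_j$ for restriction to $\gamma_j$.

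\smallskip
\emph{Step 1: separating the holes.} For $\lambda$ in the connected set $\CC\setminus\bigcup\overline{O_j}$, the operator $X-\lambda=(A-\lambda)|_Y-\Phi C$ is semi-Fredholm, and it is invertible for large $\lambda$. So the spectrum of $X$ in this set consists of isolated eigenvalues of finite algebraic multiplicity.

Choose $r$ so that no $\partial D_j$ meets $\sigma(X)$, and put $\Omega'=\DD\setminus\bigcup\overline{D_j}$. The Riesz decomposition gives $Y=Y_0\dotplus Y_1\dotplus\dots\dotplus Y_p$, where $\sigma(X|_{Y_j})\subset D_j$ for $j\ge1$, $\sigma(X|_{Y_0})\subset\Omega'$, and $\dim Y_0<\infty$. We have
\begin{equation}\label{eq:sylvester}
P_jy=(P_j\Phi)k_y\qquad(y\in Y_i,\ j\ge1,\ j\ne i).
\end{equation}
Indeed, both sides define solutions $L:Y_i\to L^2(\gamma_j;\CC^m)$ of $zL-LX=P_j\Phi C$, and the solution is unique because $\gamma_j$ misses $\sigma(X|_{Y_i})$.

For $j\ge1$ define
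\[
M_j=\bigl\{\bigl((k_y+g)|_{\partial D_j},\;P_jy+(P_j\Phi)g\bigr): y\in Y_j,\ g\in H^2(D_j;\CC^n)\bigr\}.
\]
This set is invariant. Since $k_y$ is holomorphic outside $D_j$ and vanishes at infinity, the first coordinate controls both $g$ and $k_y$. By \eqref{eq:sylvester} it controls $P_iy$ for $i\ne j$, and the second coordinate then controls $P_jy$. So $M_j$ is closed.

Put $\mathcal F=H^2(\Omega';\CC^n)+\{k_y:y\in Y_0\}$. We claim that
\begin{equation}\label{eq:glue}
M=\{(\Psi F,f_1,\dots,f_p):F\in\mathcal F,\ (F|_{\partial D_j},f_j)\in M_j\text{ for all }j\}.
\end{equation}
An element of $M_\Sigma$ has $F=h+\sum_{i=0}^pk_{y_i}$ with $y_i\in Y_i$. By \eqref{eq:sylvester} it satisfies the $j$-th condition, with $y=y_j$ and $g=F-k_{y_j}$. For the other inclusion, take $y_0\in Y_0$ with $F-k_{y_0}\in H^2(\Omega';\CC^n)$, and let $y_j\in Y_j$ be given by the $j$-th condition. Then $h=F-\sum_{i=0}^pk_{y_i}$ continues holomorphically into every $D_j$, so $h\in H^2(\CC^n)$. By \eqref{eq:sylvester} again, the given function is the element of $M_\Sigma$ determined by $h$ and $\sum y_i$.

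\smallskip
\emph{Step 2: removing the poles.} Choose a complete flag of $X$-invariant subspaces of $Y_0$. It builds $\mathcal F$ from $H^2(\Omega';\CC^n)$ in finitely many steps, each adjoining a function $k$ such that $(z-\lambda)k$ lies in the previous space, for some $\lambda\in\Omega'$.

Suppose that the previous space is $GH^2(\Omega';\CC^n)$, with $G$ rational, and write $(z-\lambda)k=GH$. Then the new space is
\[
G\Bigl(\frac{P}{z-\lambda}+I-P\Bigr)H^2(\Omega';\CC^n),
\]
where $P$ is the orthogonal projection onto $\CC H(\lambda)$. Thus $\mathcal F=GH^2(\Omega';\CC^n)$ for a rational $G$ such that $G^{\pm1}$ have no poles in $\CC\setminus\Omega'$.

Replace $\Psi$ by $\Psi G$ and $M_j$ by $(G^{-1}\oplus I)M_j$. Then \eqref{eq:glue} holds with $\mathcal F=H^2(\Omega';\CC^n)$. The first coordinates of $M_j$ still include the constants, and they extend as $H^2$ functions to a collar on the inner side of $\partial D_j$.

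\smallskip
\emph{Step 3: gluing the local descriptions.} Apply Theorem \ref{thm:annulus} to $M_j$. A nonzero first coordinate cannot vanish on a set of positive measure, so there is no reducing summand on $\partial D_j$. Hence
\[
M_j=\{(\Psi_jF_j,\;\Phi_jF_j+v_j):(F_j,v_j)\in\mathcal H_j\}.
\]
Because the constants are first coordinates, $\Psi_j$ is $n\times n$ and $\Psi_j^{-1}$ extends as an $H^2$ function to the collar. So does $\Psi_j$, whose columns are first coordinates. Both are bounded on $\partial D_j$, and therefore on a thinner inner collar $\mathcal C_j$.

Use the $\Psi_j$ as transition functions for the cover of $\CC$ by the sets $D_j$ and $\mathcal U=\CC\setminus\bigcup(D_j\setminus\mathcal C_j)$. Every holomorphic vector bundle on $\CC$ is trivial \cite[Theorem 30.4]{For}. So there are invertible holomorphic matrix functions $G_0$ on $\mathcal U$ and $G_j$ on $D_j$ with $\Psi_j=G_0G_j^{-1}$ on $\mathcal C_j$. This identity shows that $G_j^{\pm1}$ are bounded in $D_j$.

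The condition $F=\Psi_jF_j$ on $\partial D_j$, for all $j$, now says precisely that $G_0^{-1}F$ on $\Omega'$ and the functions $G_j^{-1}F_j$ on $D_j\setminus\overline{O_j}$ are restrictions of one function in $H^2(\Omega;\CC^n)$. Taking this function as the new $F$, and $\Psi G_0$ as the new $\Psi$, turns \eqref{eq:glue} into the stated description.
\end{proof}

Theorem \ref{thm:reduction} needs no regularity of the inner curves, but we used their analyticity to transfer Proposition \ref{prop:almost} from the circle. Inside the scalar Hardy space, Yakubovich \cite{Yak} gives a description of a different kind for piecewise $C^2$ boundaries. We close with a question.

\begin{center}
Is there a parametrization by Schur functions\\ when the inner boundary curves have corners?
\end{center}

\end{document}
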